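# Global finite-time attitude tracking without a gyro or a model, at the sharp torque threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui and Vukovich obtained global finite-time attitude tracking with bounded torque for an undisturbed rigid body of known inertia. We give one controller, with no tuning parameters, that measures only the attitude error and achieves uniform global finite-time tracking for unknown inertia under persistent disturbances. It needs no bounds on the inertia, the disturbance or the reference rates. It works whenever the required torques lie in the interior of the actuator set, which is necessary up to the boundary case. For Euclidean torque bounds, its worst-case settling time is asymptotically optimal among all controllers. For Lipschitz loads and known bounds, a variant achieves exact tracking with a torque that is continuous in time.

## 1. The problem and previous results

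Consider the rigid body

$$\dot R=R\Omega^\times,\qquad J\dot\Omega=J\Omega\times\Omega+u+d,\qquad R\in SO(3),\quad J=J^T>0. \tag{1}$$

The torque $u$ lies in a compact convex set $\mathcal U$. An admissible disturbance $d$ is measurable and takes values in a compact set $\mathcal D\ni0$. An admissible reference satisfies $\dot R_d=R_d\Omega_d^\times$, where $\Omega_d$ is Lipschitz, $|\Omega_d|\le\varpi_1$ and $|\dot\Omega_d|\le\varpi_2$. We set $\varpi_2=0$ if $\varpi_1=0$.

The tracking errors are $E=R_d^TR$ and $\omega=\Omega-E^T\Omega_d$. The torques that exact tracking may require form the *load set*

$$\mathcal W=\{Ja+v\times Jv-d:\ |a|\le\varpi_2,\ |v|\le\varpi_1,\ d\in\mathcal D\}.$$

The best previous results known to me fall into four groups.

* **Known model.** Building on [2, 3], Gui and Vukovich [1, Theorems 3.1 and 3.3] give bounded hybrid controllers for global finite-time tracking, with or without velocity measurements. They assume $d=0$ and use the exact $J$, $\Omega_d$ and $\dot\Omega_d$ in a feedforward term. They give no global settling-time estimate. This approach was extended to formations in [4]. Globally exponential velocity observers are also available for known $J$ [5].
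* **Measured velocity.** Inertia-free, almost global asymptotic tracking is proved in [6]. Bounded finite-time state feedback for Lagrangian systems with uncertain inertia and disturbances goes back at least to [7]. A recent fixed-time design on $SO(3)$ reaches a neighbourhood of the target almost globally [8].
* **Uncertainty without velocity measurements.** The adaptive law of [9] handles unknown inertia, but is asymptotic and not global. The saturated design of [10] handles disturbances through a semiglobal finite-time observer.
* **Model-free control.** Derivative-free funnel controllers [11, 12] keep the error inside a prescribed tube. They do not make it zero in finite time under a prescribed input bound.

To my knowledge, no earlier attitude-only controller with bounded torque achieves global exact tracking for unknown inertia under persistent disturbances.

## 2. Results

Write $\hat x=x/|x|$ (with $\hat0=0$) and $\lceil x\rfloor^a=|x|^a\hat x$, and let $\mathbb B$ be the closed unit ball of $\mathbb R^3$. Let $\mathcal R:\mathbb S^3\to SO(3)$ be the covering homomorphism. Put $\operatorname{Exp}(x)=(\cos\frac{|x|}2,\hat x\sin\frac{|x|}2)$, so that $\mathcal R(\operatorname{Exp}x)=\exp(x^\times)$.

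The controller state consists of a unit quaternion $Z=(z_0,z)$ and a gain $k\ge1$. From the measurement $E$, define $e$, $p$ and $w$ by

$$\mathcal R(Z)=E\exp(e^\times),\quad |e|\le\pi,\qquad p=k\lceil e\rfloor^{1/3},\qquad w=-k^{-1}\lceil z\rfloor^{2/3}.$$

The case $|e|=\pi$ can occur only initially, and then either choice of $e$ may be fixed.

On the flow set $\{k|e|\le1,\ z_0\ge-\frac12\}$, the controller is

$$\dot Z=\tfrac12Z\otimes(w-p),\qquad \dot k=\frac{|e|+|z|}{k},\qquad u\in\operatorname*{arg\,max}_{u'\in\mathcal U}\ u'\cdot e. \tag{2}$$

It has two jumps, which change only $Z$:

$$\text{pull: }Z^+=Z\otimes\operatorname{Exp}(-e/2)\ \text{ if }k|e|\ge1;\qquad \text{flip: }Z^+=-Z\ \text{ if }z_0\le-\tfrac12. \tag{3}$$

A pull halves $e$, and a flip leaves $e$ unchanged. For $\mathcal U=U\mathbb B$ and $e\ne0$, the torque is $u=U\hat e$. For a box it is componentwise bang-bang.

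Solutions are those of the hybrid inclusion [13], with absolutely continuous flows. All statements below concern every maximal solution. We measure the error by

$$\mathcal N=\theta+|e|+|\omega|^2,\qquad \theta=2\arccos z_0 .$$

The rotation angle of $E$ is at most $\theta+|e|$.

**Theorem 1 (universal tracking).** *Suppose $\mathcal W\subset\operatorname{int}\mathcal U$, and choose $m>0$ with $\mathcal W+4m\mathbb B\subset\mathcal U$. For every admissible reference and disturbance and every initial state, each solution of (1)–(3) exists for all $t\ge0$, has finitely many jumps and has bounded gain. Moreover,*

$$\mathcal N(t)\le C\mathcal N(0)\quad\text{for all }t\ge0,$$

$$\mathcal N(t)=0\quad\text{for }t\ge C\big(|\omega(0)|+k(0)\min\{1,\mathcal N(0)^{1/3}\}\big).$$

*The same holds if $k$ is frozen at any value $k\ge k_*$. The constants $C$ and $k_*$ depend only on $\mathcal U,m,\varpi_1,\varpi_2$ and positive lower and upper bounds on the eigenvalues of $J$.*

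The controller (2)–(3) uses none of these data except $\mathcal U$. It needs no gyro, so it applies in all three measurement scenarios of [1].

**Theorem 2 (optimality).**

*(a) If $\mathcal W\not\subset\mathcal U$, there are an admissible reference and a constant disturbance for which no control with values in $\mathcal U$ achieves even $(E,\omega)\to(I,0)$, from any initial state.*

*(b) Let $\mathcal U=U\mathbb B$, $\mathcal D=D\mathbb B$, $\mathcal W\subset\operatorname{int}\mathcal U$ and $\Lambda=\lambda_{\max}(J)$. Let $T(r)$ be the supremum of the settling time of $(E,\omega)$ over admissible references, admissible disturbances and initial states with $|\Omega(0)|\le r$. Every controller, even one that knows the model and the full state, has $T(r)\ge\Lambda r/(U-D)$. For (2)–(3) with any fixed $k(0)$,*

$$T(r)=(1+o(1))\frac{\Lambda r}{U-D}\qquad(r\to\infty).$$

Exact tracking forces $u=J\dot\Omega_d+\Omega_d\times J\Omega_d-d$. Discontinuous torque is therefore unavoidable in the generality of Theorem 1. For Lipschitz loads it can be avoided completely.

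Let $\mathcal U=U\mathbb B$, freeze $k$, add a state $\xi\in(U-m)\mathbb B$, and replace the torque in (2) by

$$u=\mathsf u(\kappa p,\xi),\qquad \dot\xi\in\delta\kappa\big((U-m)\operatorname{Sign}(e)-\xi\big), \tag{4}$$

where

$$\mathsf u(x,\xi)=\xi+\min\{1,\sqrt{|x|}\}\,(U\hat x-\xi).$$

Here $\operatorname{Sign}(e)=\{\hat e\}$ for $e\neq0$, and $\operatorname{Sign}(0)=\mathbb B$. Let $f$ be the load defined in Section 3.

**Theorem 3 (continuous torque).** *Suppose $\mathcal W+4m\mathbb B\subset U\mathbb B$, and let $d$ and $\dot\Omega_d$ be $L$-Lipschitz. There are gains $k,\delta,\kappa$, depending only on $L$ and the data listed in Theorem 1, such that:*

* *Every solution exists for all $t\ge0$ and has finitely many jumps.*
* *The torque satisfies $|u|\le U$ and is continuous in time, including at jumps.*
* *The motion $\mathcal N=0$, $\xi=f$ is uniformly Lyapunov stable.*
* *Every solution coincides with this motion for $t\ge C'(1+|\omega(0)|)$, where $C'$ depends on the same data.*

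This also removes the torque jumps noted as a limitation in [1, Remark 3.5].

**Scope.** The case in which $\mathcal W\subset\mathcal U$ touches $\partial\mathcal U$ is not decided here. Measurements are assumed exact. Under persistent noise the adaptive gain could drift, which is one reason for including the frozen-gain versions.

**Borrowed ideas.** Quaternion filters come from [3, 1], and the hysteretic flip from [2]. Monotone gain adaptation is classical [14]. Law (4) is a saturated relative of the super-twisting algorithm [15, 16]. The main new tool is the Lyapunov function of Section 4. Together with the pulls, it shows that the filter yields damping of nearly full actuator strength at all speeds.

## 3. Preliminaries

Positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on the data listed in Theorem 1 unless stated otherwise. In particular they do not depend on $k$. Differential relations hold almost everywhere on flows. Put

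$$S=|\omega|+|w|+|p|.$$

With $\bar\Omega=E^T\Omega_d$, differentiation gives

$$\dot E=E\omega^\times,\qquad J\dot\omega=u-f+g, \tag{5}$$

where

$$f=JE^T\dot\Omega_d+\bar\Omega\times J\bar\Omega-d\in\mathcal W,\qquad g=\big[(J\Omega)^\times-\bar\Omega^\times J-J\bar\Omega^\times\big]\omega .$$

The bracketed matrix is skew-symmetric, so $g\cdot\omega=0$. Also $|g|\le C(1+|\omega|)|\omega|$. Together with (2), this gives

$$|\dot\omega|\le C(1+|\omega|^2),\qquad \tfrac{d}{dt}\sqrt{\omega^TJ\omega}\le C,\qquad \tfrac d{dt}k^2\le4. \tag{6}$$

The derivative formula for the logarithm on $SO(3)$ gives $\dot e=A(e)(w-p)-A(-e)\omega$. Here $A(e)=I+\frac12e^\times+a(|e|)(e^\times)^2$, with $a$ bounded on $[0,1]$. Also $\dot\theta=\hat z\cdot(w-p)$ when $z\ne0$, and $|\dot\theta|\le|w-p|$ always. Thus

$$\dot e=w-p-\omega+O(|e|S),\qquad \tfrac d{dt}|e|\le|w|+|\omega|-|p|,\qquad \dot\theta\le|p|-|w|. \tag{7}$$

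We have $2|z|\le\theta$ everywhere, and $\theta\le5|z|$ on the flow set.

**Lemma 1.** *Solutions exist from every state. Every maximal solution is defined for all $t\ge0$ and has finitely many jumps in bounded time. This also holds with frozen $k$, and with (4).*

*Proof.* The flow map is locally bounded, measurable in time and upper semicontinuous in the state, with nonempty compact convex values. Such an inclusion has local solutions [17, §7]. A state that cannot jump is interior to the flow set, so it can flow. In (4), the ball containing $\xi$ is invariant.

By (6), the state and its flow velocity are bounded on bounded time intervals. At $t=0$ there are at most $1+\log_2(\pi k(0))$ pulls. A later pull takes $k|e|$ from $1$ to $\frac12$. So on a bounded interval, the later pulls are separated by a positive minimum time. Between pulls the same holds for flips, because $z_0$ must flow from at least $\frac12$ to $-\frac12$. Thus solutions neither escape nor accumulate jumps in finite time. ∎

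## 4. A strict Lyapunov function

### Construction

Let $h(x)=\max_{u\in\mathcal U}u\cdot x$, and put

$$\bar U=\max_{u\in\mathcal U}|u|,\qquad \tau=m/\bar U,\qquad \gamma=2m\tau .$$

Since $0\in\mathcal W$, we have $h(x)\ge4m|x|$, $\tau\le\frac14$ and $\gamma\le m/2$.

For each unit vector $\nu$, some $b\in(1-\tau)\mathcal U$ satisfies $b\cdot\nu>h(\nu)-2m$. This condition is open in $\nu$ and convex in $b$. A partition of unity therefore gives a smooth map $b:\mathbb S^2\to(1-\tau)\mathcal U$ satisfying it. Since $f\cdot\nu\le h(\nu)-4m$ for $f\in\mathcal W$, we obtain

$$(b(\nu)-f)\cdot\nu\ge2m,\qquad h(e)-s\,b(\nu)\cdot e\ge\tau h(e)\ge2\gamma|e|\quad(0\le s\le1). \tag{8}$$

The function $w$ is not Lipschitz at $z=0$, so we regularize it for the analysis. Define

$$\rho=\sqrt{|z|+|e|+|\omega|^2},\qquad \tilde w=\frac{\sqrt{|z|}}{\rho}\,w=-\frac{|z|^{1/6}z}{k\rho},\qquad \sigma=\tilde w-\omega,$$

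with $\tilde w=0$ when $\rho=0$. All error terms will be controlled by

$$\epsilon=k^{-1}(|z|+|e|)^{1/6}+\min\{|e|,k^{-1}\}.$$

This quantity is small if either the gain is large or the error is small:

$$\epsilon\le3/k,\qquad \epsilon\le\mathcal N^{1/6}+\mathcal N. \tag{9}$$

The definitions give $|w|\le\min\{1,\epsilon\}\sqrt{|z|}$ and $\sqrt{|e|}\le\epsilon|p|$. Hence

$$|\tilde w|\le|w|,\quad (1+\rho)|\tilde w|\le2\epsilon,\quad |\sigma|\le2\rho,\quad |w-\tilde w|\le\epsilon\big(\rho-\sqrt{|z|}\big)\le3\epsilon S. \tag{10}$$

Along any absolutely continuous path with $\rho>0$, differentiation of $\tilde w$ gives

$$\rho|\tilde w'|\le C\epsilon\big(|z'|+|e'|+|k'|+\rho^{-2}|z||\omega||\omega'|\big). \tag{11}$$

Now set

$$\chi=\frac{|\sigma|^2}{|\sigma|^2+|e|},\qquad F(e,\sigma)=\chi\,e\cdot b(\hat\sigma),\qquad F(e,0)=0,$$

$$\Phi=\tfrac12\sigma^TJ\sigma+h(e)-F(e,\sigma),\qquad V=\Phi+\gamma\theta .$$

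Away from $(e,\sigma)=(0,0)$, the function $F$ is $C^1$, and

$$\nabla_eF=\chi b-\chi(1-\chi)(\hat e\cdot b)\hat e,$$

$$|\nabla_\sigma F|\le\frac{C|e||\sigma|}{|\sigma|^2+|e|}\le C\min\Big\{\sqrt{|e|},\frac{|e|}{|\sigma|}\Big\}. \tag{12}$$

So $F$ is locally Lipschitz everywhere. Since $(1-\chi)|\sigma|\le\frac12\sqrt{|e|}$, we also have

$$e\cdot\nabla_eF=\chi^2\,b\cdot e,\qquad \sigma\cdot\nabla_eF\ge b\cdot\sigma-\bar U\sqrt{|e|}. \tag{13}$$

### The decrease estimate

**Lemma 2.** *The following hold.*

*(i) $c(|\sigma|^2+|e|)\le\Phi\le C(|\sigma|^2+|e|)$ and $c\mathcal N\le V\le C\mathcal N$.*

*(ii) On flows with $V>0$,*

$$\dot\Phi\le-2m|\sigma|-2\gamma|p|+C\epsilon S. \tag{14}$$

*(iii) There is $\epsilon_*>0$ such that, wherever $\epsilon\le\epsilon_*$, we have $\dot V\le-\gamma S/4$ on flows with $V>0$, and $V^+\le V$ at jumps.*

*Proof.* Part (i) follows from (8) and $|\tilde w|^2\le|z|\le\theta$.

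*Flows.* On the flow set, $V>0$ implies $\rho>0$. So $\sigma$ and $V$ are locally absolutely continuous there. At almost every time with $(e,\sigma)=(0,0)$, we have $\dot\Phi=0$ and (14) holds. Consider the other times.

We have $|\dot z|+|\dot e|+\dot k\le CS$. By (6), $|z||\dot\omega|\le C\rho^2$. Thus (7), (10), (11) and $g\cdot\omega=0$ give

$$\rho|\dot{\tilde w}|\le C\epsilon S,\qquad \dot e=\sigma-p+O(\epsilon S),\qquad |\sigma\cdot g|=|\tilde w\cdot g|\le C\epsilon S. \tag{15}$$

On the flow set $|e|\le\epsilon$, and $|\dot\omega|\le C(1+|\sigma|^2)$. Hence (12) gives

$$|\nabla_\sigma F|\,|\dot\sigma|\le C\big(\rho|\dot{\tilde w}|+\sqrt{|e|}+|e||\sigma|\big)\le C\epsilon S. \tag{16}$$

The function $s\mapsto h(e(s))-u(t)\cdot e(s)$ is nonnegative and vanishes at $s=t$. Therefore $\frac d{dt}h(e)=u\cdot\dot e$ almost everywhere. Combining these facts with (5),

$$\begin{aligned}\dot\Phi&=\sigma\cdot(f-u)+(u-\nabla_eF)\cdot(\sigma-p)+O(\epsilon S)\\&=(f-\nabla_eF)\cdot\sigma-(u-\nabla_eF)\cdot p+O(\epsilon S).\end{aligned}$$

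By (8) and (13), the first term is at most $-2m|\sigma|+\bar U\epsilon|p|$. The second equals $-|p|\big(h(\hat e)-\chi^2b\cdot\hat e\big)$, which is at most $-2\gamma|p|$. This proves (14).

Adding $\gamma\dot\theta\le\gamma(|p|-|w|)$ and using $S\le|\sigma|+2|w|+|p|$ gives

$$\dot V\le-(\gamma/2-C\epsilon)S.$$

*Pulls.* Join the states before and after the jump by the path $Z\otimes\operatorname{Exp}(-s\hat e)$, $0\le s\le|e|/2$, with $E,\omega,k$ fixed. Along it,

$$e'=-\hat e,\qquad |z'|\le\tfrac12,\qquad |\theta'|\le1 .$$

In particular $\epsilon$ does not increase. We have $|\nabla_\sigma\Phi|\le C\rho$, and (11) gives $\rho|\sigma'|\le C\epsilon$. By (8) and (13),

$$V'\le-2\gamma+\gamma+C\epsilon .$$

*Flips.* A flip preserves $e$ and $\rho$, reverses $\tilde w$, and lowers $\theta$ by at least $2\pi/3$. The bound $|\nabla_\sigma\Phi|\le C\rho$ holds on the segment from $\sigma$ to $\sigma^+$. Hence

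$$V^+-V\le C\rho|\tilde w|-2\pi\gamma/3\le C\epsilon-2\pi\gamma/3 .$$

Taking $\epsilon_*$ small proves (iii). ∎

## 5. Proof of Theorem 1

Let $k_*=\max\{1,3/\epsilon_*\}$. By (9), we can choose $v_*>0$ such that $V\le2v_*$ implies $\epsilon\le\epsilon_*$. Call a state *good* if $k\ge k_*$ or $V\le v_*$.

The gain never decreases, and $V$ is continuous on flows. So Lemma 2 shows that a good state remains good and that $V$ is nonincreasing from then on. In particular, the set $V=0$ is invariant.

**Lemma 3.** *For every $K\ge1$, every solution of (1)–(3) reaches $\{k\ge K\}\cup\{V\le v_*\}$ by time $CK^2$.*

*Proof.* Suppose $k<K$ and $V>v_*$ on $[0,t]$. By (2),

$$\int_0^t(|e|+|z|)\le K^2/2 .$$

The function

$$G=\frac{\operatorname{tr}\big((E-I)^T\omega^\times\big)}{2(1+|\omega|^2)}$$

is bounded and unaffected by jumps. By (6), $\omega/(1+|\omega|^2)$ has a bounded derivative. Since $\dot E=E\omega^\times$ and $\|E-I\|\le2|z|+|e|$,

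$$\dot G\ge\frac{|\omega|^2}{1+|\omega|^2}-C(|e|+|z|).$$

Integrating gives

$$\int_0^t\Big(|e|+|z|+\frac{|\omega|^2}{1+|\omega|^2}\Big)\le CK^2 .$$

On the flow set with $V>v_*$, the integrand is at least some $c>0$. Hence $t\le CK^2$. ∎

**Lemma 4.** *From a good state with gain $k_1$ and $V=V_1\le v$, the solution reaches $V=0$ within time $C_vk_1V_1^{1/3}$, where $C_v$ may also depend on $v$.*

*Proof.* On the flow set with $V\le v$,

$$V^{2/3}\le C\big(|\omega|^{4/3}+|e|^{2/3}+|z|^{2/3}\big)\le C_vkS .$$

Let $s$ be the elapsed time. By Lemma 2 and (6), while $V>0$,

$$\tfrac d{ds}V^{1/3}\le-c_v(k_1^2+4s)^{-1/2}.$$

Put $a=V_1^{1/3}/c_v$. Then $V$ vanishes by time $k_1a+a^2\le C_vk_1V_1^{1/3}$. ∎

If $V(0)\le v_*$, monotonicity of $V$ and Lemma 4 give both estimates of Theorem 1.

Suppose instead that $V(0)>v_*$. By Lemma 3 with $K=k_*$, the state is good at some time $t_1\le C$. Until then, (6) gives $|\omega|\le C(1+|\omega(0)|)$. Since $\theta$ and $|e|$ are bounded, at all times

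$$V\le C(1+V(0))\le C(1+v_*^{-1})V(0).$$

For the same reason, there is a constant $v_1$ such that $V\ge v_1$ implies $S\ge|\omega|\ge c\sqrt V$. By Lemma 2, the state is therefore good with $V\le v_1$ at some time $t_2\le C(1+|\omega(0)|)$. By Lemma 4 and (6), $V$ vanishes by time

$$t_2+C\big(k(0)+2\sqrt{t_2}\big)\le C\big(|\omega(0)|+k(0)\big).$$

This is the claimed bound, because $\mathcal N(0)\ge c$ in this case.

Once $V=0$, the gain is constant and no jumps occur. With Lemma 1, this gives bounded gain and finitely many jumps.

If $k\ge k_*$ is frozen, Lemmas 2 and 4 still hold and every state is good. The same argument then applies with $t_1=0$. ∎

## 6. Proof of Theorem 2

**(a)** Choose $f_0=Ja+v\times Jv-d\in\mathcal W\setminus\mathcal U$. Since $\mathcal U$ is closed, we may assume $|v|<\varpi_1$, unless $\varpi_1=0$, in which case $v=a=0$. For small $\beta>0$, the reference

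$$\Omega_d(t)=v+\beta a\sin(t/\beta)$$

is admissible. Keep $d$ constant. By convexity, there are a unit vector $\nu$ and $c_0>0$ with $(u-f_0)\cdot\nu\le-2c_0$ for all $u\in\mathcal U$.

Suppose $(E,\omega)\to(I,0)$. Then, for a fixed small $s>0$ and all large integers $j$, we have $|f-g-f_0|\le c_0$ on $[2\pi\beta j,\,2\pi\beta j+s]$. By (5), $\nu\cdot J\omega$ falls by at least $c_0s$ on each of these intervals. This contradicts $\omega\to0$.

**(b) Lower bound.** Let $\nu$ be a unit vector with $J\nu=\Lambda\nu$. Take a constant reference, $R(0)=I$ and $\Omega(0)=r\nu$. Take $d=DR^T\nu$, which is constant in the inertial frame. Then

$$\tfrac d{dt}(\nu\cdot RJ\Omega)=\nu\cdot R(u+d)\ge-(U-D).$$

So $\Omega$ cannot vanish before time $\Lambda r/(U-D)$.

**Upper bound.** For $|\Omega|\ge1$, put

$$Y=\tfrac12\Omega^TJ\Omega+U\big(|e|+e\cdot\hat\Omega\big).$$

The second term is bounded and nonnegative, and jumps do not increase it. On flows we have $|e|\le1/k$ and $|e||p|\le1$. So (7) and (1) give

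$$\dot e=-\Omega-p+O(1+|\Omega|/k),\qquad |e|\,\big|\tfrac d{dt}\hat\Omega\big|\le C|\Omega|/k .$$

Since $(u+U\hat\Omega)\cdot p\ge0$,

$$\begin{aligned}\dot Y&=\Omega\cdot(u+d)-(u+U\hat\Omega)\cdot(\Omega+p)+O(1+|\Omega|/k)\\&\le-(U-D-C/k)|\Omega|+C .\end{aligned}$$

Fix $\beta\in(0,1)$. Because $2Y\le\Lambda|\Omega|^2+C$, there are $K\ge k_*$ and $r_1\ge1$ such that

$$\tfrac d{dt}\sqrt{2\Lambda Y}\le-(1-\beta)(U-D)\qquad\text{when }k\ge K\text{ and }|\Omega|\ge r_1. \tag{17}$$

By Lemma 3, at some time $t_1\le C_\beta$ either $k\ge K$ or $V\le v_*$. Equation (1) gives $\frac d{dt}\sqrt{\Omega^TJ\Omega}\le C$. Hence $\sqrt{2\Lambda Y(t_1)}\le\Lambda r+C_\beta$ if $|\Omega(t_1)|\ge1$.

If $k(t_1)\ge K$, apply (17) until $|\Omega|\le r_1$. In either case, the state is good with $V\le C_\beta$ at some time

$$t_2\le\frac{\Lambda r}{(1-\beta)(U-D)}+C_\beta .$$

By Lemma 4 and (6), the remaining time is at most $C_\beta(k(0)+2\sqrt{t_2})=o(r)$. Let $r\to\infty$, and then $\beta\to0$. ∎

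## 7. Proof of Theorem 3

We choose $k$ large, then $\delta\le1$ small, and finally $\kappa\ge2$ large. Put $\mu=(\kappa k)^{-3}$, so that $\mu\le1/(2k)$.

The map $\mathsf u$ is continuous and takes values in $U\mathbb B$. When $|e|\ge\mu$, we have $u=U\hat e$, so a pull does not change the torque. Neither does a flip. Thus $u$ is continuous in time.

### Step 1. Global entry into a small region

The torque differs from a maximizer in (2) only when $|e|<\mu$. In the proof of (14), this adds at most $2U|\sigma|\mathbf 1_{|e|\le\mu}$. We cancel that term with

$$H=2U\,\Pi(e)\cdot s_\kappa,\qquad s_\kappa=\frac{\sigma}{\sqrt{|\sigma|^2+\kappa^{-2}}},$$

where $\Pi$ is the projection onto $\mu\mathbb B$. We have $|H|\le2U\mu$. Since $|\Pi(e)|\le\min\{|e|,\sqrt{\mu|e|}\}$ and $\kappa\sqrt\mu\le1$, the gradient $\nabla_\sigma H$ satisfies the last bound in (12). It therefore also satisfies (16).

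Almost everywhere, $\frac d{dt}\Pi(e)=P\dot e$, where $P=I$ for $|e|\le\mu$ and $P=\frac{\mu}{|e|}(I-\hat e\hat e^T)$ otherwise. In the first case $|p|\le1/\kappa$. In the second, $P\ge0$ and $Pp=0$. Hence

$$s_\kappa\cdot P(\sigma-p)\ge(|\sigma|-2/\kappa)\mathbf 1_{|e|\le\mu}.$$

With (15), this gives, wherever $V>0$,

$$\tfrac d{dt}(\Phi-H)\le-2m|\sigma|-2\gamma|p|+C\epsilon S+4U/\kappa. \tag{18}$$

The vector $\Pi(e)$ is constant along pull paths and at flips. So $H$ contributes only $O(\epsilon)$ to the two jump estimates in Lemma 2.

By (9), we can now fix $k$ so large that $V-H$ does not increase at jumps and $C\epsilon\le\gamma/4$ in (18). From now on constants may depend on $k$ and $L$, but never on $\kappa$ unless this is indicated. On flows,

$$\tfrac d{dt}(V-H)\le-cS+C/\kappa\le-c\min\{V^{1/2},V^{2/3}\}+C/\kappa .$$

For large $\kappa$, three successive comparisons follow. Each bound holds for all later times.

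1. After time $C(1+|\omega(0)|)$, we have $V\le C\kappa^{-3/2}$. Then $z_0>0$, $|w|\le C/\kappa$, and there are no more jumps.
2. Now (18) gives $\frac d{dt}(\Phi-H)\le-c\sqrt\Phi+C/\kappa$ where $\Phi>0$. After a further bounded time, $\Phi\le C\kappa^{-2}$, and so $|\omega|\le C/\kappa$.
3. Now (7) gives $\frac d{dt}|e|\le C/\kappa-k|e|^{1/3}$. After a further bounded time, $|p|\le C/\kappa$.

Thus there is $M$, independent of $\delta$ and $\kappa$, such that after time $C(1+|\omega(0)|)$ the solution stays in

$$\mathcal K=\{z_0\ge0,\ \kappa S\le M\}.$$

For large $\kappa$, the set $\mathcal K$ lies in $\{z_0>0\}$ and contains no jump points. The remaining estimates are made on $\mathcal K$. There $|\dot f|\le C$, and we require $\kappa$ large enough that $|\dot f|\le m\delta\kappa$.

### Step 2. The torque map and the integrator

For $0<|x|<1$,

$$D_x\mathsf u=|x|^{-1/2}\big[U(I-\tfrac12\hat x\hat x^T)-\tfrac12\xi\hat x^T\big].$$

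Since $|\xi|\le U-m$, its symmetric part is at least $\frac m2|x|^{-1/2}I$. For $|x|>1$, we have $D_x\mathsf u=U(I-\hat x\hat x^T)/|x|\ge0$. Integration along segments gives

$$|\mathsf u(x,\xi)-\mathsf u(x',\xi)|\le C|x-x'|^{1/2}. \tag{19}$$

Suppose $|x'|\le(1-2m/U)^2$ and $x$ lies in a fixed bounded set. Then a fixed fraction of the segment from $x'$ to $x$ lies in $\mathbb B$, so

$$(x-x')\cdot\big(\mathsf u(x,\xi)-\mathsf u(x',\xi)\big)\ge\frac{c|x-x'|^2}{\sqrt{|x|}+\sqrt{|x'|}}. \tag{20}$$

Put $\eta=\xi-f$, and recall that $|f|\le U-4m$. If $\eta\ne0$, let $Un^*$ be the point where the ray from $\xi$ through $f$ meets the sphere of radius $U$. Put

$$\ell=|Un^*-\xi|\in[4m,2U],\qquad x^*=(|\eta|/\ell)^2n^* .$$

If $\eta=0$, put $x^*=0$. Then

$$\mathsf u(x^*,\xi)=f,\qquad c|\eta|^2\le|x^*|\le C|\eta|^2,\qquad |x^*|\le(1-2m/U)^2 .$$

The map $\mathsf u$ is 1-Lipschitz in $\xi$. Applying (20) to the points $x_1^*,x_2^*$ belonging to two pairs $(\xi_i,f_i)$ therefore gives

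$$|x_1^*-x_2^*|\le C(|\eta_1|+|\eta_2|)\big(|\xi_1-\xi_2|+|f_1-f_2|\big).$$

Next, for $\eta\neq0$ we have $Un^*-\xi=-\ell\hat\eta$, so $\hat\eta\cdot((U-m)n^*-\xi)\le-3m$. Put $y=\kappa p$. Every $n\in\operatorname{Sign}(e)=\operatorname{Sign}(y)$ satisfies $|n-n^*|\le2|y-x^*|/|x^*|$. With (4) and $|\dot f|\le m\delta\kappa$, these estimates yield

$$|\dot x^*|\le C\delta\kappa|\eta|,\qquad \kappa^{-1}\tfrac d{dt}|\eta|^3\le\delta\big(-6m|\eta|^2+C|y-x^*|\big). \tag{21}$$

### Step 3. Rescaled dynamics

Let $q$ be the vector part of $Z\otimes\operatorname{Exp}(-e)$, which is a lift of $E$. Then $|q-z|\le|e|/2$ and $|\dot q|\le|\omega|/2$. We use a second regularization of $w$:

$$\varrho=\big(|q|+\kappa^{-1/2}|\omega|^{3/2}\big)^{1/3},\qquad \bar w=-\frac{q}{k\varrho},$$

with $\bar w=0$ when $\varrho=0$. Since $\varrho\ge|q|^{1/3}$ and $\varrho\ge\kappa^{-1/6}|\omega|^{1/2}$,

$$\big|\bar w+k^{-1}\lceil q\rfloor^{2/3}\big|\le|q|^{2/3}\big(1-|q|/\varrho^3\big)\le\kappa^{-1/3}|\omega| .$$

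Also $|\lceil q\rfloor^{2/3}-\lceil z\rfloor^{2/3}|\le C|e|^{2/3}\le C|p|^2\le CS/\kappa$. These bounds and direct differentiation give

$$|\bar w-w|\le C\kappa^{-1/3}S,\qquad |\dot{\bar w}|\le C\kappa^{-1/3}\big(\sqrt{\kappa|\omega|}+|\dot\omega|\big). \tag{22}$$

The function $\bar w(t)$ is continuous, has bounded derivative where $\varrho>0$, and vanishes elsewhere. So it is Lipschitz, and (22) holds almost everywhere.

Put

$$x=\kappa(\bar w-\omega),\qquad \Sigma=\kappa S+|\eta|^2 .$$

On $\mathcal K$ we have $\Sigma\le C$ and $|x|+|y|\le C\Sigma$. Moreover $|g|\le C\kappa^{-1}\sqrt\Sigma$ and $|u-f|\le|\eta|+2U\sqrt{|y|}$, so $|\dot\omega|\le C\sqrt\Sigma$. Equations (5), (7) and (22) become

$$\kappa^{-1}J\dot x=f-\mathsf u(y,\xi)+O(\kappa^{-1/3}\sqrt\Sigma),\qquad \kappa\dot e=x-y+O(\kappa^{-1/3}\Sigma). \tag{23}$$

### Step 4. A Lyapunov function on $\mathcal K$

Put

$$\tilde x=x-x^*,\qquad X=|\tilde x|^{1/2},\qquad N=X+|\eta|,\qquad W=(\tilde x^TJ\tilde x)^{3/4}+|\eta|^3 .$$

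Then $|x|+|x^*|\le CN^2$, $N^2\le C\Sigma$ and $|\eta|^2\ge N^2-2XN$. From (19)–(21) and (23),

$$\kappa^{-1}\dot W\le-c\frac{X^3}{N}+C\delta XN-6m\delta N^2+CN|x-y|^{1/2}+C|x-y|+C\kappa^{-1/3}\Sigma,$$

where the quotient is zero if $N=0$. The constants here do not depend on $\delta$.

Young's inequality bounds the sum of the first two terms by $C\delta^{3/2}N^2$. Fix $\delta$ so that this is at most $m\delta N^2$. Constants may now depend on $\delta$. Another use of Young's inequality gives

$$\kappa^{-1}\dot W\le-cN^2+C|x-y|+C\kappa^{-1/3}\Sigma. \tag{24}$$

To control $x-y$, note that $e=\mu\lceil y\rfloor^3$, and put

$$\tilde e=e-\mu\lceil x\rfloor^3=\mu B(y-x).$$

Here $B$ is the average of $|v|^2I+2vv^T$ over $v$ in the segment from $x$ to $y$. For $x\ne y$, it is positive definite with condition number at most 3. Thus $\tilde e\cdot(y-x)\ge\frac13|\tilde e||y-x|$. Also $\kappa\mu|x|^2|\dot x|\le C\Sigma/\kappa$. So (23) gives

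$$\kappa\tfrac d{dt}|\tilde e|\le-\tfrac13|x-y|+C\kappa^{-1/3}\Sigma. \tag{25}$$

This also holds almost everywhere on $\{\tilde e=0\}$, where $x=y$. Finally, (7) gives

$$\kappa\dot\theta\le|y|-\kappa|w|\le|x-y|+CN^2-\kappa|w|. \tag{26}$$

Let

$$\mathcal V=W/\kappa+a_1\kappa\theta+a_2\kappa|\tilde e| .$$

Choose $a_1>0$ small and then $a_2$ large, both independently of $\kappa$. By (24)–(26),

$$\dot{\mathcal V}\le-c\big(N^2+|x-y|+\kappa|w|\big)+C\kappa^{-1/3}\Sigma .$$

By (22), $\kappa|\omega|\le|x|+\kappa|w|+C\kappa^{-1/3}\Sigma$. For large $\kappa$, it follows that $\Sigma\le C(N^2+|x-y|+\kappa|w|)$. We can therefore fix $\kappa$ so large that $\dot{\mathcal V}\le-c\Sigma$.

On $\mathcal K$ we have $W\le C\Sigma^{3/2}$, $\theta\le C|w|^{3/2}$ and $|\tilde e|\le C\Sigma^3$. Hence $\mathcal V\le C_\kappa\Sigma^{3/2}$, and

$$\dot{\mathcal V}\le-c_\kappa\mathcal V^{2/3}\qquad\text{on }\mathcal K. \tag{27}$$

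The function $\mathcal V$ is continuous in $(Z,e,\omega,\xi,f)$ on the compact set $\mathcal K\times(U-m)\mathbb B\times(U-4m)\mathbb B$. It vanishes exactly when $\mathcal N=0$ and $\xi=f$.

Step 1 and (27) now give exact convergence by time $C'(1+|\omega(0)|)$. With Lemma 1, they also show that there are finitely many jumps.

By compactness, $\mathcal V$ has a positive minimum on the boundary $\kappa S=M$. A solution that starts in $\mathcal K$ with smaller $\mathcal V$ never leaves $\mathcal K$, and $\mathcal V$ is nonincreasing along it. This proves uniform Lyapunov stability. ∎
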